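\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ff}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\BB}{\mathbf B}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\mx}{\mu_{\max}}
\newcommand{\mn}{\mu_{\min}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}

\begin{document}

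\title[Rank-two Brill--Noether loci of arbitrary speciality]{Irreducible components of Brill--Noether loci of rank-two bundles of arbitrary speciality on a general curve of large gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14H51, 14D20}
\keywords{general $\nu$-gonal curves, stable rank-two bundles, Brill--Noether loci, splitting types}

\begin{abstract}
Choi, Flamini and Kim classified the components of the Brill--Noether locus of stable rank-two bundles of speciality $2$ on a general $\nu$-gonal curve of genus $g$. We treat every speciality $i$, for $\nu$ large in terms of $i$ and of an arbitrary $\delta>0$, and with no further restriction on $g$. For all but $i\delta g$ degrees we list all the irreducible components, with their dimensions and general members. At most $i$ of them are analogues of the components in rank one, and these are generically smooth. The others are explicit families of extensions with small Segre invariant, whose number can grow like $g^2$.
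\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a general $\nu$-gonal curve of genus $g$, with $3\le\nu<\lfloor\frac{g+3}{2}\rfloor$. Let $f\colon C\to\Pp^1$ be the cover of degree $\nu$ and put $A=f^*\Oc(1)$. The loci $W^r_n(C)$ are often reducible. Their dimension was found in \cite{P,JR}, and their components were explained in \cite{CJ,Lar,LLV} by the splitting type of $f_*L$. If the non-negative part of $f_*L$ has rank $a$ for a general $L$ in a component, then the component has dimension $\rho(g,a-1,n)-\nu(r+1-a)$, where $\rho(g,r,n)=g-(r+1)(g-n+r)$.

In rank two we keep the notation of \cite{CFK}. For $2g-2\le d\le 4g-4$ and $i\ge1$, put $k_i=d-2g+2+i$. The locus
\[
\BB:=B^{k_i}_d\cap U^s_C(d)
\]
parametrizes stable rank-two bundles $\Ff$ of degree $d$ with \emph{speciality} $h^1(\Ff)\ge i$. Its expected dimension is $\rho_d^{k_i}=4g-3-ik_i$. A component is \emph{regular} if it is generically smooth of this dimension, and \emph{superabundant} otherwise. For $i=1$ the locus is irreducible when non-empty \cite{L}. For $i=2$, building on work of Teixidor i Bigas \cite{T1}, Choi, Flamini and Kim obtained the following list.

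\begin{theorem}[\cite{CFK}]\label{thm:CFK}
For $i=2$ the locus $\BB$ has a regular component if $d\le4g-7$, and a generically smooth component of dimension $6g-6-d-2\nu$ if $2g-5+2\nu\le d\le 4g-5-2\nu$. It has no others.
\end{theorem}

For $i=3$ the same authors construct up to three components, in various ranges of $\nu$ and $d$ \cite{CFK3}. For larger $i$, components of the expected dimension are known on curves with general moduli \cite{T2}. The purpose of this paper is to classify the components for arbitrary $i$.

We use the Serre dual bundle $E=\omega_C\otimes\Ff^\vee$, of degree $e=4g-4-d$. The general member of every component of $\BB$ has $h^0(E)=i$ (\cite{L}, see \cite[Lemma 2.1]{CFK}). For such a bundle, let $N\subset f_*E$ be the sum of the summands of non-negative degree. We call $a=\rk N$ the \emph{index} of the bundle and of the component. Thus $1\le a\le i$ and $\deg N=i-a$. Put
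\[
\rho_a:=\rho_d^{k_a}-2\nu(i-a).
\]
Rank one suggests that there is at most one component of each index, of dimension $\rho_a$. This is false, and the correction is governed by the following numbers. Let $\tau=(a_1,\ell_1,s)$ be a triple of integers with $2\le a_1<a$, $s\ge1$ and $s\equiv d \pmod 2$. Set
\[
r(\tau)=\rho\Bigl(g,a_1-1,\frac{e-s}{2}\Bigr)-\nu\ell_1,\qquad
\varepsilon(\tau)=a_1(i-2a_1)+1-a\ell_1-(a_1-1)s-r(\tau).
\]
We call $\tau$ an \emph{extension datum} for $(a,d)$ if $r(\tau)\ge0$ and $\varepsilon(\tau)\ge0$. There are none for $a\le 2$.

\begin{theorem}\label{thm:main}
Fix $i\ge1$ and $0<\delta<1$. There is an integer $\nu_0=\nu_0(i,\delta)$ with the following property. Let $\nu_0\le\nu<\lfloor\frac{g+3}{2}\rfloor$, let $C$ be a general $\nu$-gonal curve of genus $g$, and let $2g-2\le d\le 4g-4$ and $1\le a\le i$.
\begin{enumerate}
\item[(i)] Suppose $a\ge3$. If $\rho_a\le-\delta g$, then $\BB$ has no component of index $a$. If $|\rho_a|<\delta g$, its components of index $a$ have dimension less than $2\delta g$.
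\end{enumerate}
In the rest of the statement, assume that $a\le2$ or $\rho_a\ge\delta g$.
\begin{enumerate}
\item[(ii)] Suppose that
\begin{equation}\label{eq:star}
\begin{gathered}
\rho_a\ge2,\qquad d<4g-4-2\nu\bigl(\lceil i/a\rceil-1\bigr),\\
\text{and either }\ a=i\ \text{ or }\ d\ge 2g-2+2\nu-i-a .
\end{gathered}
\end{equation}
Then $\BB$ has a generically smooth component $\mathcal B_a$ of index $a$ and dimension $\rho_a$. For its general member $N$ is balanced, and $f^*N\to E$ is injective if $a\le2$ and surjective if $a\ge3$.
\item[(iii)] Suppose $i^2\nu\le g$. Every extension datum $\tau$ gives components of index $a$ and dimension $\rho_a+\varepsilon(\tau)$. Their general members are extensions
\[
0\to L\to E\to M\to0,\qquad \deg M-\deg L=s,
\]
where $L$ is the unique line subbundle of maximal degree and $N\cap f_*L$ is balanced of rank $a_1$ and degree $\ell_1$. If $r(\tau)>0$ there is one such component. If $r(\tau)=0$, then $L$ ranges over a finite non-empty splitting locus, and there is one component for each $L$. All these components are distinct from one another and from $\mathcal B_a$.
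\item[(iv)] If $i^2\nu\le g$, or if there is no extension datum, then $\BB$ has no other component of index $a$. If $i^2\nu>g$, extension data exist only for a number of degrees $d$ bounded in terms of $i$. In those degrees, any further component of index $a$ is the closure of a family of extensions whose invariants form an extension datum.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (ii) and (iii) are Propositions \ref{prop:principal} and \ref{prop:extension}. Parts (i) and (iv) are proved in \S\ref{ss:noother}.
\end{proof}

\begin{remark}
(a) Since $\rho_a$ is linear in $d$ with slope $-a$, the theorem lists all the components of $\BB$ for all but at most $i\delta g$ values of $d$.

(b) For $i=2$ it gives the list of Theorem \ref{thm:CFK} in every degree, for large $\nu$. For $i=3$ the numbers $\rho_1,\rho_2,\rho_3$ are the dimensions found in \cite{CFK3}.

(c) Some lower bound on $\nu$ in terms of $i$ is necessary. If $i>2\nu$ no bundle has index $i$, although $\rho_i\ge\delta g$ and \eqref{eq:star} hold for $a=i$, $d=2g-2$ and large $g$. Our $\nu_0$ is very large, and we make no attempt to optimize it.

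(d) We do not classify the components of index $a\ge3$ when $|\rho_a|<\delta g$. We also leave open which families are components in the exceptional degrees of (iv), and whether the components in (iii) are generically smooth.
\end{remark}

\begin{corollary}
Let $i\ge3$ and $\frac{2}{i-1}<\lambda<\frac4i$, and fix $\nu$ large in terms of $i$ and $\lambda$. There is $c>0$ such that, for large $g$ and $d=2g-2+\lfloor\lambda g\rfloor$, the locus $\BB$ has at least $cg^2$ superabundant components.
\end{corollary}

\begin{proof}
Take $\delta<4-i\lambda$, $a=i$ and $a_1=i-1$. If $r(\tau)\ge0$, then $-\nu\ell_1\ge(a_1\lambda/2-1)g$. Hence $\varepsilon(\tau)>0$ whenever $r(\tau)$ and $s$ are at most a sufficiently small multiple of $g$. For each $s$, the number $r(\tau)$ runs through a residue class modulo $\nu$ as $\ell_1$ varies.
\end{proof}

The proof has three stages. First we show that a semistable bundle of bounded rank on $C$ has $h^0$ or $h^1$ small compared with $g$. Next we move the branch points of $f$, which turns this estimate into exact vanishing of obstruction spaces outside loci of codimension linear in $g$. Varying the curve to constrain obstructions is an idea of Arbarello and Cornalba \cite{AC}, and Lemma \ref{lem:gap} is in the spirit of the Grauert--M\"ulich theorems of \cite{LRT}. Finally we prove irreducibility by descending induction on $e$. For this we apply the connectedness theorem of Fulton and Lazarsfeld \cite{FL} in a compactification with small boundary.

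\section{Preliminaries}

We work over $\mathbb C$. For given $g$ and $\nu$, the assertions of Theorem \ref{thm:main} define a constructible subset, defined over $\Qb$, of the Hurwitz scheme $\mathcal H$ of simply branched covers. We may therefore assume that the branch points of $f$ are algebraically independent over $\Qb$. Then every $\Qb$-variety mapping to $\mathcal H$ with $f$ in its image dominates $\mathcal H$.

A \emph{constant} is a positive number independent of $g,\nu,d$. The gonality is always taken large with respect to the constants chosen. Bundles on $C$ have rank bounded in terms of $i$, and the implied constant in $O(\cdot)$ depends only on $i$. We write $o(g)$ for a quantity bounded in absolute value by $\epsilon(\nu)g$, where the function $\epsilon$ depends only on the constants and tends to $0$ as $\nu\to\infty$. Since $2\nu\le g+1$, both $1$ and $g/\nu$ are $o(g)$.

We write $\mx$ and $\mn$ for the extreme Harder--Narasimhan slopes; they are additive under tensor products. A bundle $F$ on $C$ is \emph{$\eta$-positive} if $\mn(F)\ge g-1+\eta g$. For a bundle $N$ on $\Pp^1$, the notation $N\ge m$ means that all its summands have degree at least $m$. For $N,N'$ on $\Pp^1$ and $F$ on $C$ put
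\[
\chi(N,N')=\chi(N^\vee\otimes N'),\quad \chi(N,F)=\chi(f^*N^\vee\otimes F),\quad
\varrho(N,F)=(\rk F)^2(g-1)+\chi(N,F).
\]
A \emph{triple} $(N,F,\varphi)$ is given by a map $\varphi\colon f^*N\to F$, whose kernel we denote by $S$. The triple is \emph{injective} if the adjoint map $N\to f_*F$ is injective. Dimensions of families of triples are dimensions of stacks. When we say that $N$ is \emph{fixed}, we count pairs $(F,\varphi)$ and do not divide by $\Aut N$. We have $\dim\Aut N\ge(\rk N)^2$, with equality exactly when $N$ is balanced.

\subsection{Line bundles on a general $\nu$-gonal curve}

Let $W^{\vec e}$ be the locus of line bundles $L$ with $f_*L\cong\Oc(\vec e)$, and let $u(\vec e)=h^1(\End\Oc(\vec e))$.

\begin{theorem}\label{thm:HBN}
\begin{enumerate}
\item[(a)] The map $H^1(\Oc_C)\to H^1(\End f_*L)$ is surjective for every line bundle $L$. The locus $W^{\vec e}$ is non-empty exactly when $u(\vec e)\le g$, and then has pure dimension $g-u(\vec e)$ \cite[Theorem 1.2 and its proof]{Lar}.
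\item[(b)] If $u(\vec e)<g$, then $W^{\vec e}$ is irreducible \cite[Theorem 1.2]{LLV}.
\item[(c)] If $n\ge0$ and $A^n$ is special, then $h^0(A^n)=n+1$ \cite{Ball}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:rankone}
Let $\G$ be the stack of injective triples $(N,L,\varphi)$, where $L$ is a line bundle, $1\le a=\rk N<\nu$, and the degrees are given. Put $r=\varrho(N,L)-a^2+1$.
\begin{enumerate}
\item[(a)] Every such triple has $H^1(S^\vee\otimes L)=0$. Hence $\varrho(N,L)\ge0$ and $\mx(S)\le\deg L-g+1$.
\item[(b)] The stack $\G$ is smooth of pure dimension $r-1$. On a dense open substack, $N$ and $f_*L/N$ are balanced vector bundles.
\item[(c)] Suppose $a\nu<g$. If $r>0$, then $\G$ is non-empty and irreducible. If $r=0$, its points correspond bijectively to those of a finite non-empty splitting locus.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $H^1(S^\vee\otimes L)$ is the cokernel of the composition of the surjections $H^1(\Oc_C)\to H^1(\End f_*L)\to H^1(N^\vee\otimes f_*L)$. So all quotients of $S^\vee\otimes L$ have $\chi\ge0$. Moreover $\varrho(N,L)=\chi(S^\vee\otimes L)+\operatorname{length}(L/\im\varphi)$.

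(b) By Theorem \ref{thm:HBN}(a), $\G$ is smooth over the stack of injections $N\subset W$ of bundles on $\Pp^1$. The latter is smooth and irreducible, and at its general point $N$ and $W'=W/N$ are balanced bundles. The dimension follows from (a).

(c) Let $\vec e$ be the splitting type of $W$ at this general point. Since $\Aut W$ is connected, the components of $\G$ correspond to those of $W^{\vec e}$. If $\mu(N)\le\mu(W')$, then $\Ext^1(N,W')=0$, so $W$ is balanced and $u(\vec e)=0$. Otherwise $W=N\oplus W'$ and $u(\vec e)=\dim\Ext^1(N,W')$. If $\Hom(N,W')=0$, this equals $g-r$ and $N$ is unique in $W$. If $\Hom(N,W')\ne0$, the degrees of the summands of $W$ differ by at most $2$, so $u(\vec e)\le a\nu<g$. Now apply Theorem \ref{thm:HBN}.
\end{proof}

\subsection{An estimate for bundles of bounded rank}

\begin{proposition}\label{prop:weak}
Every vector bundle $F$ of bounded rank on $C$ satisfies
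\[
h^0(F)\le\max_{0\subseteq F'\subseteq F}\chi(F')+o(g).
\]
In particular, let $t\ge0$. If $\mx(F)\le g-1+t$, then $h^0(F)\le t\rk F+o(g)$. If $\mn(F)\ge g-1-t$, then $h^1(F)\le t\rk F+o(g)$.
\end{proposition}

\begin{proof}
Let $R$ bound the rank. For a stable curve $Y$, consider bilinear maps $\theta\colon V\times W\to H^0(\omega_Y)$ of rank at most $R$ at every point of $Y$. Let $\beta(Y)$ be the largest rank of $\lambda\circ\theta$, over all such $\theta$ and all $\lambda\in H^0(\omega_Y)^\vee$. It is finite, because $\lambda$ is a combination of at most $h^0(\omega_Y)$ evaluations. The description of the tangent spaces to determinantal varieties gives the following fact.
\begin{itemize}
\item[$(\dagger)$] If $\lambda$ maximizes the rank of $\lambda\circ\theta$ for a given $\theta$, then $\theta$ vanishes on the product of the two kernels of $\lambda\circ\theta$.
\end{itemize}

\emph{Step 1: it suffices to prove $\beta(C)=o(g)$.} Apply $(\dagger)$ to the pairing of $H^0(F)$ with $H^0(F^\vee\otimes\omega_C)$. We get subspaces of codimension at most $\beta(C)$ which pair to zero. If the first generically generates $F$, the second is zero, and $h^0(F)\le\chi(F)+\beta(C)$. Otherwise $h^0(F)\le h^0(F')+\beta(C)$ for a subbundle $F'$ of smaller rank, and we use induction on the rank.

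\emph{Step 2: specialization.} Let $\dim V=\dim W=m$, and consider semistability of $\theta$ under $SL(V)\times SL(W)$. If some $\lambda\circ\theta$ is non-degenerate, $\theta$ is semistable. Conversely, a semistable $\theta$ has no zero block whose sides add up to more than $m$. So by $(\dagger)$ some $\lambda\circ\theta$ has rank at least $m/2$. The pointwise rank condition is closed and invariant, and the GIT quotient is projective. Hence, in a family of stable curves, those which carry a semistable $\theta$ of size $m$ form a closed set. It follows that $\beta(C)\le2\beta(Y)$ whenever $Y$ is a limit of $\nu$-gonal curves.

\emph{Step 3: sumsets.} Let $Y_0$ be smooth, let $m=\beta(Y_0)$, and let $G$ be the set of vanishing orders of holomorphic forms at a point of $Y_0$. We claim that there are sets $\Lambda_1,\Lambda_2\subset\mathbb R$ with $\Lambda_1+\Lambda_2\subset G$ and $|\Lambda_1|,|\Lambda_2|\ge c_Rm$, where $c_R>0$ depends only on $R$.

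Rescaling a local coordinate $z$ degenerates $H^0(\omega_{Y_0})$ to the span of the $z^j$, $j\in G$. As in Step 2, we obtain a semistable $m\times m$ matrix $\theta=\sum_{j\in G}\theta_jz^j$ of pointwise rank at most $R$. The image of all such matrices in the projective quotient is closed and invariant under $z\mapsto tz$, so it contains a fixed point. By \cite{KeN} we may represent this point by a $\theta$ with
\[
\textstyle\sum_j\theta_j\theta_j^*=\sum_j\theta_j^*\theta_j=\mathrm{Id},
\]
and such a representative is unique up to unitary changes of the two bases. (A similar normalization is used in \cite{Fo}.) So the rotations $z\mapsto tz$, $|t|=1$, are induced by a one-parameter group of unitary changes of bases. After diagonalizing it, the entries of $\theta$ are $c_{kl}z^{\alpha_k+\alpha'_l}$, where $c_{kl}=0$ unless $\alpha_k+\alpha'_l\in G$.

The matrix $(c_{kl})$ has rank at most $R$, and its rows and columns are unit vectors. Rows with equal $\alpha_k$ are orthogonal, so each value of $\alpha_k$ occurs at most $R$ times. The same holds for $\alpha'_l$. Using an orthonormal basis of the row space, write $\sqrt m\,c_{kl}=u_k\cdot v_l$ with $u_k,v_l\in\mathbb C^R$, $|u_k|=1$ and $\sum|v_l|^2\le Rm$. At least half of the $v_l$ satisfy $|v_l|^2\le2R$. For one of these, say $v$, the set $J=\{l:|v_l-v|\le\frac14\}$ therefore has at least $c'_Rm$ elements. Since $\sum_k|u_k\cdot v|^2=m$, the set $I=\{k:|u_k\cdot v|\ge\frac12\}$ has at least $3m/(8R)$ elements. We have $c_{kl}\ne0$ on $I\times J$, which proves the claim.

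\emph{Step 4: a curve without large sumsets.} Fix $0<\epsilon<1$ and an integer $n$ with $\sqrt n\ge128/\epsilon^2$. Let $q=q_1\cdots q_n$ be a product of distinct primes, and let $b\equiv1\pmod q$ be positive. Choose polynomials $P_1,\dots,P_n$ of degree $b$ with squarefree product. Let $Y_0$ be the smooth projective curve given by $y_h^{q_h}=P_h(x)$, $1\le h\le n$. The map $x$ has degree $q$ and is totally ramified over infinity; we take $G$ at that point. The genus $g_0$ satisfies
\[
\textstyle 2g_0=bq\sum_h(1-1/q_h)-q+1,\qquad\text{so}\qquad nbq/4\le2g_0\le nbq .
\]
The functions $x$ and $y_h$ have poles of orders $q$ and $bq/q_h$. For an integer $u$, let $w(u)$ be the number of the $q_h$ not dividing $u$. By the Chinese remainder theorem, if $u\ge w(u)bq$ then $u$ is the pole order of a monomial in these functions. In that case $u-1\notin G$.

Suppose that $\Lambda_1+\Lambda_2\subset G$ and that both sets have at least $\epsilon g_0$ elements. After a translation both consist of integers in $[0,2g_0)$. Discard the lower half of $\Lambda_1$. The images of $\Lambda_1$ and $-1-\Lambda_2$ in $\prod\mathbb Z/q_h$ have density at least $\epsilon/8$. By the Efron--Stein inequality, the Hamming distance from the first image has variance at most $n$. So the two images are at distance at most $8\sqrt n/\epsilon$. This gives $u\in\Lambda_1+\Lambda_2+1$ with
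\[
u\ge\epsilon g_0/2\ge\epsilon nbq/16\ge w(u)bq,
\]
a contradiction. Hence $\beta(Y_0)\le\epsilon g_0/c_R$.

For large $g$, choose $b$ with $0\le g-g_0\le nq^2$, and attach $g-g_0$ elliptic tails to $Y_0$ at general points. The resulting curve $Y$ has $\beta(Y)\le\beta(Y_0)+Rnq^2$. It is the stable model of an admissible cover of degree at most $q+nq^2$. By \cite{HM} and the irreducibility of the locus of curves with a $g^1_\nu$, it is a limit of $\nu$-gonal curves once $\nu\ge q+nq^2$. As $\epsilon$ is arbitrary, Step 2 gives $\beta(C)=o(g)$.
\end{proof}

\subsection{Moving the branch points}

Let $\pi\colon X\to\Pp^1$ be a smooth quasi-projective morphism of bounded relative dimension, defined over $\Qb$. A \emph{lift} is a map $\psi\colon C\to X$ with $\pi\psi=f$. We put $T=\psi^*T_{X/\Pp^1}$. At $\psi$, the scheme of lifts has tangent space $H^0(T)$ and dimension at least $\chi(T)$.

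Let $\mathcal Z$ be a variety of pairs (cover, lift) which dominates $\mathcal H$. At a general point it is smooth over $\mathcal H$, so its tangent vectors induce all first-order motions of the branch points. A tangent vector gives a rational section $v$ of $T$, the derivative of $\psi$ over a fixed point of $\Pp^1$. Near a ramification point write the cover as $z\mapsto z^2+b$. Then
\begin{equation}\label{eq:pole}
v=-\frac{\dot b}{2z}\,\frac{\partial\psi}{\partial z}(0)+\text{holomorphic terms},
\end{equation}
and $v$ is holomorphic away from the ramification points.

\begin{lemma}\label{lem:gap}
Let $N$ be a bundle of bounded rank on $\Pp^1$.
\begin{enumerate}
\item[(a)] Let $\eta\le1$ be a constant. If a subbundle $S'\subset f^*N$ satisfies $\mx(f^*N/S')-\mn(S')\le g-1-\eta g$, then it is the pullback of a subbundle of $N$.
\item[(b)] If $S'\subset f^*N$ is a non-zero semistable subbundle, there is a subbundle $N'\subset N$ with $S'\subset f^*N'$ and
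\[
\mu(S')\le\nu\mu(N')-\frac{n'}{a'}\,g+o(g),\qquad\text{where } a'=\rk N',\ n'=a'-\rk S'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The subbundle defines a lift $\psi$ to a relative Grassmannian of $N$, with $\mx(T)\le g-1-\eta g$. Suppose that $\psi$ does not factor through $f$. Then it is birational onto its image, since the monodromy group of $f$ is the symmetric group. Birationality and the bound on $\mx(T)$ are open conditions, so they hold at the general point of some $\mathcal Z$ as above.

There the image curve determines the cover. By generic smoothness, a tangent vector with $v=0$ therefore moves no branch point. Let $P$ be a set of $\lfloor\eta g\rfloor$ ramification points. The tangent vectors which move only the branch points under $P$ show that $h^0(T(P))\ge|P|$. But $h^0(T(P))=o(g)$ by Proposition \ref{prop:weak}.

(b) Let $S''$ be the preimage in $f^*N$ of the part of the Harder--Narasimhan filtration of $f^*N/S'$ with slopes greater than $\mu(S')+g-1-\eta g$. Then $\mn(S'')\ge\mu(S')$, so $S''=f^*N'$ by (a). Thus $\nu\deg N'\ge a'\mu(S')+n'(g-1-\eta g)$, and $\eta$ is arbitrary.
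\end{proof}

\begin{proposition}\label{prop:free}
Let $\eta\le1$ be a constant and let $R$ be the relative dimension of $X$. Fix a subbundle of $T_{X/\Pp^1}$ defined over $\Qb$, and denote its pullback by $T^+\subset T$. Let $U$ be the scheme of lifts, with given $\chi(T)$, such that $T^+$ is $\eta$-positive and $H^1(T/T^+)=0$. Then the locus in $U$ where $H^1(T)\ne0$ has dimension at most $\chi(T)-\eta g/(6R)$. In particular $U$ is empty or has pure dimension $\chi(T)$.
\end{proposition}

\begin{proof}
On $U$ we have $h^1(T)=o(g)$. Let $Z$ be a component of the locus in question. It is a component of the fibre over $f$ of some $\mathcal Z$ as above. Let $\psi\in Z$ be general and let $0\ne\xi\in H^0(T^\vee\otimes\omega_C)$. Move a single branch point and apply the residue theorem to $\xi(v)$. By \eqref{eq:pole},
\begin{equation}\label{eq:gauss}
\xi(d\psi)=0\quad\text{at every ramification point of } f.
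\end{equation}

Now keep $f$ fixed. The pairs $(\psi,\xi)$ are sections of a smooth $C$-scheme, the total space of $\Omega_{X/\Pp^1}\otimes\omega_C$ over $X\times_{\Pp^1}C$. The pullback $\widetilde T$ of its relative tangent bundle is an extension
\[
0\to T^\vee\otimes\omega_C\to\widetilde T\to T\to0 .
\]
Thus $h^0(\widetilde T)\le\chi(T)+o(g)$, and we may view $\xi$ as a map $\widetilde T\to\omega_C$. Let $H\subset H^0(\widetilde T)$ be the tangent space, at a general point, to the variety of pairs with $\psi\in Z$. Then $\dim Z\le\dim H$.

In fibre coordinates, \eqref{eq:gauss} reads $\sum\xi_k(0)\psi_k'(0)=0$. Differentiating, we get $\sum\dot\xi_k(0)\psi_k'(0)+\sum\xi_k(0)\dot\psi_k'(0)=0$ on $H$. Hence:
\begin{itemize}
\item[$(\ddagger)$] if $w\in H$ vanishes at a ramification point, then $\xi(w)$ vanishes there to order at least two.
\end{itemize}
Put $n=\lfloor\eta g/(5R)\rfloor$. Let $\widetilde T_0\subset\widetilde T$ be the part of the Harder--Narasimhan filtration with slopes at least $g-1+2n$.

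Suppose that $\xi\ne0$ on $\widetilde T_0$. The image $\xi(\widetilde T_0)$ has degree at least $g-1$, so $\xi|_{\widetilde T_0}$ has at most $g-1$ zeros. There are more than $2g$ ramification points, so we can choose a set $P$ of $n$ of them avoiding these zeros. Since $h^1(\widetilde T_0(-2P))=o(g)$, the map $H^0(\widetilde T_0(-P))\to\omega_C(-P)|_P$ has rank at least $n-o(g)$. By $(\ddagger)$ it vanishes on the sections which lie in $H$. Therefore $\dim H\le\chi(T)-n+o(g)$.

Suppose that $\xi=0$ on $\widetilde T_0$, and let $K=\ker(\xi\colon T\to\omega_C)$. Then
\[
h^0(\widetilde T)\le h^0(\widetilde T_0)+4Rn+o(g)\le h^0(K)+4Rn+o(g).
\]
Since $H^1(T/T^+)=0$, the map $\xi$ is non-zero on $T^+$. By positivity and Proposition \ref{prop:weak}, $h^0(K\cap T^+)\le h^0(T^+)-\eta g+o(g)$. So $h^0(K)\le h^0(T)-\eta g+o(g)$, and $\dim H\le\chi(T)-\eta g/5+o(g)$.
\end{proof}

\subsection{Coherent systems and ample bundles}\label{ss:tools}

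Let $\alpha>0$ be rational. A pair $(E,V)$, with $E$ of rank two and $V\subset H^0(E)$, is \emph{$\alpha$-semistable} if every line subbundle $L\subset E$ satisfies
\[
\deg L+\alpha\dim\bigl(V\cap H^0(L)\bigr)\le\tfrac12(\deg E+\alpha\dim V).
\]
It is \emph{$\alpha$-stable} if all these inequalities are strict. Semistable pairs have a projective moduli space, in which every non-stable point is represented by a direct sum \cite{KN}.

We use two facts from \cite{FL} (see also \cite[Ch.~VII]{ACGH}). First, on an irreducible projective variety, a section of an ample bundle of rank less than the dimension has a non-empty connected zero locus. Second, for $n\ge2g-1$ and $p\in C$, the Picard bundle on $\Pic^n(C)$ with fibres $H^0(L)\otimes L_p^\vee$ has ample dual.

\section{Brill--Noether loci in speciality $i$: proof of Theorem \ref{thm:main}}

\subsection{Preliminary results on triples of rank two}

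We consider triples $(N,E,\varphi)$ with $E$ of rank two and degree $e$, where $0\le e\le3g$. The bundle $N$ has rank $a\le i+1$ and degree $\ell$, and its summands have degrees $O(g/\nu)$. In particular $\dim\Aut N=o(g)$. Put
\[
\chi=\chi(E),\qquad \varrho=\varrho(N,E)=4g-4+a\chi-2\nu\ell .
\]
For a line subsheaf $L\subset E$ put $s(L)=e-2\deg L$. The \emph{Segre invariant} is $s(E)=\min s(L)$.

Let $\X=\X(a,\ell,e)$ be the stack of injective triples with $E$ stable. Its components have dimension at least $\varrho-a^2$, and at least $\varrho$ when $N$ is fixed. If $\varphi$ is generically surjective, then $\varphi^\vee$ is a point of a Quot scheme of $f^*N^\vee$, with obstruction space $H^1(S^\vee\otimes E)$. Where this space vanishes, $\X$ is smooth over the stack of bundles on $\Pp^1$.

A line subbundle $L\subset E$ gives
\[
M=E/L,\qquad N_1=\ker(N\to f_*M),\qquad N_2=N/N_1 .
\]
Let $a_k$ and $\ell_k$ be the rank and degree of $N_k$. Put $s=s(L)$, $\tau=(a_1,\ell_1,s)$, $\varrho_1=\varrho(N_1,L)$ and $\varrho_2=\varrho(N_2,M)$. Then
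\begin{equation}\label{eq:sum}
\varrho=2\varrho_1+2\varrho_2+(a_1-a_2)s .
\end{equation}
We also put
\[
c=c(\tau)=\varrho_1+(a_1-1)s-\chi(N_1,N_2).
\]
If $s=O(g)$, then $\chi(N_1,N_2)=o(g)$, because $N_2$ is a quotient of $N$ and a subsheaf of $f_*M$.

An injective triple is thus an extension of the injective triple $y=(N_2,M)$ by the injective triple $x=(N_1,L)$. Let $\G_1$ and $\G_2$ be the stacks of such $x$ and $y$; if $a_k=0$, then $\G_k$ is the Picard stack. Let $\E(\tau)\to\G_1\times\G_2$ be the stack of all extensions. Put $S_2=\ker(f^*N_2\to M)$ and $j=h^1(S_2^\vee\otimes L)$. The complex
\[
R\Hom(N_2,N_1)\oplus R\Hom(M,L)\to R\Hom(f^*N_2,L)
\]
computes $\Ext^\bullet(y,x)$, and the cokernel of $\Ext^1(M,L)\to\Ext^1(f^*N_2,L)$ has dimension $j$. Hence $\dim\Ext^2(y,x)\le j$. If $j=0$, then $\Ext^1(y,x)\to\Ext^1(N_2,N_1)$ is surjective. Over the locus $j=0$, the stack $\E(\tau)$ is smooth with irreducible fibres.

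\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item[(a)] Every component of $\E(\tau)$ has dimension at least $\varrho-a^2-c$. The part over a locus of codimension $t$ on which $j$ is constant has dimension at most $\varrho-a^2-c+j-t$.
\item[(b)] We have $j\le a\max(s,0)+o(g)$, and $j=0$ if $a_2\le1$.
\item[(c)] Suppose that $a_1\ge1$ and that $s$ and $\varrho_1$ are at most $\delta g/(30a)$. Consider the pairs $(x,y)$ such that
\begin{equation}\label{eq:posy}
\varrho(N',M)\ge\delta g/3\quad\text{for all subbundles } N'\subset N_2 .
\end{equation}
Those with a given value of $j$ have codimension at least $2j$ in $\G_1\times\G_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The flags $N_1\subset N$ and $L\subset E$ form a smooth stack of dimension $\chi(N_1,N_2)-a^2+3(g-1)+s$. The maps $\varphi$ preserving them are the sections of a bundle of Euler characteristic $\chi(N,E)-\chi(N_1,M)$. These two numbers add up to $\varrho-a^2-c$, which gives the lower bound. For the upper bound, $\dim\G_k=\varrho_k-a_k^2$, and the fibre over $(x,y)$ has dimension $\dim\Ext^1(y,x)-\dim\Hom(y,x)$. Now apply Riemann--Roch and $\dim\Ext^2(y,x)\le j$.

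(b) This follows from Lemma \ref{lem:rankone}(a) and Proposition \ref{prop:weak}.

(c) We may assume $a_2\ge2$. Apply Lemma \ref{lem:gap}(b) to the maximal destabilizing subbundle of $S_2$. Here $n'\ge1$, because $y$ is injective. We get
\[
\deg M-\mx(S_2)-(g-1)\ge\varrho(N',M)/a'-o(g)\ge\delta g/(3a)-o(g).
\]
Let $L_0\subset L$ and $M_0\subset M$ be the images of $f^*N_1$ and $f^*N_2$. Since $\varrho(N_1,L_0)\ge0$, we have $\deg L-\deg L_0\le\varrho_1$. So $S_2^\vee\otimes L_0$ is $\frac{\delta}{4a}$-positive. Also $j\le j_0:=h^1(S_2^\vee\otimes L_0)$.

Stratify by the splitting types of $N_1,N_2$ and the degrees of $L_0,M_0$. Up to automorphisms and the free choice of two base divisors, a stratum is a scheme of lifts to $X_0=\Pp(N_1)\times_{\Pp^1}\Pp(N_2)$. These lifts are unobstructed by Lemma \ref{lem:rankone}(a). The bundle $S_2^\vee\otimes L_0$ is the pullback of a tautological bundle on $X_0$. Let $X$ be the total space of two copies of that bundle, and let $T^+$ come from $T_{X/X_0}$. Over a locus of codimension $t$ on which $j_0$ is constant, the lifts to $X$ form a family of dimension $\chi(T)-t+2j_0$. Proposition \ref{prop:free} gives $t\ge2j_0$.
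\end{proof}

If $\varphi$ has rank one, we take for $L$ the saturation of its image. Then
\begin{equation}\label{eq:rk1}
a_2=0,\qquad j=0,\qquad c=\varrho_1+(a-1)s\ge(a-1)s .
\end{equation}
We will often use the following open condition on triples:
\begin{equation}\tag{$\mathrm H_\delta$}
a\ge3,\quad\text{and}\quad\varrho(N',E)\ge\delta g\ \text{ for all subbundles } N'\subseteq N .
\end{equation}

\begin{lemma}\label{lem:coarse}
\begin{enumerate}
\item[(a)] Fix $N$ and $t\ge0$. The injective triples with $s(E)\ge-t$ form a family of dimension at most $\varrho+O(t)+o(g)$.
\item[(b)] Let $\eta\le\delta/a$ be a constant. If an injective triple satisfies $(\mathrm H_\delta)$ and $s(E)\ge\eta g$, then $S^\vee\otimes E$ is $\frac\eta3$-positive.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S\ne0$, let $S'$ be its maximal destabilizing subbundle and $\sigma=\mu(S')$. By injectivity, $S'$ is not the pullback of a subbundle of $N$.

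(a) We have $\mx(f^*N/S')\le\max(\sigma,\mx(E))$. Lemma \ref{lem:gap}(a) then gives $\sigma\le\mx(E)-g+o(g)$. So $h^1(S^\vee\otimes E)\le O(t)+o(g)$, which settles the generically surjective triples. For the others use \eqref{eq:rk1} and Lemma \ref{lem:ext}(a).

(b) Lemma \ref{lem:gap}(b) gives $N'$ with $n'\ge1$ and
\[
\mu(E)-\sigma-(g-1)\ge\frac{\chi(N',E)+2n'(g-1)}{2a'}-o(g).
\]
If $n'\ge2$, the numerator is at least $\varrho(N',E)\ge\delta g$. If $n'=1$, then $f^*N'$ maps into a line subbundle $L$, and the numerator is $2\varrho(N',L)+a's(L)\ge a'\eta g$.
\end{proof}

\begin{proposition}\label{prop:good}
Fix $N$ and $e$ satisfying $(\mathrm H_\delta)$, and a constant $\eta$. Let $Q$ be the space of injective $(E,\varphi)$ with $s(E)\ge\eta g$. Then $Q$ is empty or has pure dimension $\varrho$, and $\varphi$ is surjective on a dense open set. Moreover, for some constant $\eta'$, the following subsets have dimension at most $\varrho-\eta'g$:
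\begin{enumerate}
\item the locus where $\varphi$ has rank one or $H^1(S^\vee\otimes\im\varphi)\ne0$;
\item the locus where $\bigwedge^2N\to f_*\det E$ is not injective;
\item the fibres of $\det\colon Q\to\Pic^e(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\eta\le\delta/a$. By \eqref{eq:rk1}, the maps of rank one form a family of dimension at most $\varrho-2\eta g+o(g)$. Stratify the others by the length $b$ of $E/E'$, where $E'=\im\varphi$. A stratum maps, with fibres of dimension $2b$, to the scheme of lifts to the relative Grassmannian of rank-two quotients of $N$. For these lifts $T=S^\vee\otimes E'$, and
\[
\chi(S^\vee\otimes E)=\varrho-2b,\qquad\chi(T)=\varrho-ab .
\]
Suppose $b>\eta g/6$. By Lemma \ref{lem:coarse}(b), every subsheaf of $T$ has Euler characteristic at most $\varrho-2b-\eta g/6$. So the stratum has dimension at most $\varrho-\eta g/6+o(g)$.

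From now on let $b\le\eta g/6$. Then $T$ is $\frac\eta6$-positive. By Proposition \ref{prop:free} the stratum has dimension at most $\varrho-(a-2)b$, and (1) holds. This also proves the first assertions.

For (2), the summands of the image of $\bigwedge^2N$ have degree at most $e/\nu$. So a non-zero kernel contains a line subsheaf of degree at least $-O(g/\nu)$, and such subsheaves of $\bigwedge^2N$ depend on $o(g)$ parameters. Each of them confines the lift to a proper subvariety of the relative Grassmannian. The tangent vectors to a family of such lifts, at a general point, therefore lie in a subsheaf of $T$ of smaller rank. By Proposition \ref{prop:weak}, the family has dimension at most $\chi(T)-\eta g/6+o(g)$.

For (3) we may fix the divisor of $E/E'$, hence $\det E'$. The differential $H^0(T)\to H^1(\Oc_C)$ of the determinant is the coboundary of an extension $0\to\Oc_C\to\widehat T\to T\to0$. Up to sign, its class in $H^1(T^\vee)$ is that of $0\to S\to f^*N\to E'\to0$. By Proposition \ref{prop:weak}, it suffices to exclude a subsheaf $F\subset\widehat T$ with $\chi(F)>\chi(T)-\eta g/6$. By positivity of $T$, such an $F$ meets $\Oc_C$ trivially, and its image in $T$ has full rank and colength less than $\eta g/6$. So the class vanishes in $H^1(T^\vee(D))$ for an effective divisor $D$ of degree less than $\eta g/6$. This gives an injection $E'(-D)\to f^*N$. Let $N'$ be the sum of the two summands of $N$ of largest degree. Then
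\[
\delta g\le\varrho(N',E)=2(e-\nu\deg N')\le2(b+2\deg D)\le\eta g,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:dich}
There is a constant $\eta\le\delta/(i+1)$ with the following property. If the general member of a component $Z$ of $\X$ satisfies $(\mathrm H_\delta)$, then one of the following holds.
\begin{enumerate}
\item[(P)] The general member has $s(E)\ge\eta g$ and $N$ balanced, and $\dim Z=\varrho-a^2$.
\item[(E)] $Z$ is dominated by a component of $\E(\tau)$ on which $j=0$ generically, where $2\le a_1<a$, $c\le0$ and $1\le s=o(g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $s(E)\ge\eta g$ generically. Proposition \ref{prop:good} gives $\dim Z=\varrho-\dim\Aut N$. Since $\dim Z\ge\varrho-a^2$, we are in case (P).

Otherwise $Z$ is dominated by a component $\E_0$ of some $\E(\tau)$ with $1\le s<\eta g$. Lemma \ref{lem:ext}(a),(b) gives $c\le as+o(g)$, so $\varrho_1\le O(\eta g)$. For small $\eta$ this excludes $a_1=0$, where $\varrho_1=g-1$. Applying \eqref{eq:sum} to the preimage in $N$ of a subbundle of $N_2$, we see that \eqref{eq:posy} holds generically on $\E_0$. By Lemma \ref{lem:ext}(a),(c), we have $j=0$ generically on $\E_0$, and $\dim\E_0=\varrho-a^2-c$. Hence $c\le0$, that is,
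\[
\varrho_1+(a_1-1)s\le\chi(N_1,N_2)=o(g).
\]
The case $a_2=0$ is excluded by \eqref{eq:rk1}. It remains to exclude $a_1=1$. In that case $\chi(N_1,N_2)\ge0$ means $\ell_1\le\mu(N)+1-1/a$. Using $2\nu\le g+1$ and $a\ge3$, we get
\[
\varrho_1=\deg L-\nu\ell_1\ge\frac{\varrho}{2a}+\Bigl(1-\frac2a\Bigr)(g-1)-\Bigl(1-\frac1a\Bigr)\nu-\frac s2\ge\frac{\delta g}{2a}-\frac{\eta g}{2}-1 .
\]
For small $\eta$ this contradicts $\varrho_1\le o(g)$.
\end{proof}

We fix this $\eta$, and call the components of type (P) \emph{principal}.

\subsection{The principal components}

We begin with $a\le2$, where the principal component will be the whole of $\X$.

\begin{lemma}\label{lem:small}
Let $a\le2$, $m=\lceil\ell/a\rceil$ and $b=e-\nu\ell$. Then $\X$ is non-empty if and only if $e>2\nu m$ and, when $a=2$, $b\ge3$. In that case $\X$ is irreducible, and its general member has the following properties.
\begin{enumerate}
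\item[(a)] $N$ is balanced and $S=0$.
\item[(b)] If $a=2$, then $s(E)\ge\min(e-2\nu m,\,b-2,\,g-1)$.
\item[(c)] If $\ell\ge0$, then $h^0(E\otimes A)=\max\bigl(h^0(N(1)),\,\chi+2\nu\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stability forces $e>2\nu m$. By \eqref{eq:rk1}, maps of rank one can fill a component only if $a=1$ and $L=A^m$. So for $a=1$ the general member is a general extension of a general line bundle by $A^m$. When $s=e-2\nu m>0$ it is stable: the non-stable classes have dimension at most $s$ in a space of dimension $g-1+s$ (cf.\ \cite{LN}).

For $a=2$, the maps $\varphi$ of rank two form an irreducible Quot scheme for each $N$, and $\X$ is smooth over the stack of bundles on $\Pp^1$ at these points. So the general $N$ is balanced. The general $E$ is obtained from $f^*N$ by elementary transformations at $b$ general points of its ruled surface. Let $L_0\subset f^*N$ be a line subbundle with invariant $s_0$, passing through $b'\le b$ of these points. Its saturation in $E$ has $s=s_0+b-2b'$. If $s_0<0$, then $L_0=A^m$, $b'=0$ and $s=e-2\nu m$. If $s_0\ge0$, the normal bundle of the corresponding section has degree $s_0$, so $b'\le\max(s_0/2+1,\,s_0-g+1)$ by Clifford's theorem. This gives (b), and stability when $b\ge3$. If $b\le2$ and $e>2\nu m$, then $N=\Oc(m)^2$, and a constant subbundle through one of the points has $s\le0$.

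For (c), start from $f^*N$ if $a=2$, and from $A^m\oplus M_0$ with $\deg M_0\ll0$ if $a=1$. Each general elementary transformation lowers $h^1(\,\cdot\otimes A)$ by one, until it is zero. So either $h^1(E\otimes A)=0$ or $h^0(E\otimes A)=h^0(f^*N\otimes A)$. In the second case $A^{m+1}$ is special, since otherwise $h^0(E\otimes A)\le2\chi(A^{m+1})<\chi(E\otimes A)$. Then $h^0(E\otimes A)=h^0(N(1))$ by Theorem \ref{thm:HBN}(c).
\end{proof}

\begin{proposition}\label{prop:irred}
Let $3\le a\le i$, $\ell\ge0$ and $\chi\le0$. Suppose that $(\mathrm H_\delta)$ holds for balanced $N$. Then $\X$ has exactly one principal component.
\end{proposition}

\begin{proof}
Twisting by a non-positive power of $A$, we may assume $0\le\ell<a$. The balanced bundle is then $\Oc^{a-\ell}\oplus\Oc(1)^\ell$. Choose $\kappa\in\frac12+\mathbb Z$ with $\delta g/(9i)\le\kappa\le\delta g/(8i)$. We prove the statement for all $\chi<\kappa$, by induction on $a$ and descending induction on $e$. Note that $(\mathrm H_\delta)$ persists when $e$ increases.

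\emph{Step 1: the case $\chi=\kappa-\frac12$.} Consider the injective triples $(\Oc(1)^\ell,E)$ with $s(E)\ge\eta g$. They form a non-empty irreducible family. This is clear for $\ell=0$. It follows from Lemma \ref{lem:small} for $\ell=1,2$, and from the induction on $a$ for $\ell\ge3$.

Such an $E$ has $h^0(E)\ge\kappa-1$, and each summand of $f_*E$ has $O(g/\nu)$ sections. So $f_*E$ has more than $a$ non-negative summands. Adding $a-\ell$ general sections gives a point of $\X$, which lies on a principal component.

Conversely, let $Z$ be a principal component. Apply Proposition \ref{prop:free} to the total space of the tautological quotient on the relative Grassmannian of $N$, with $T^+=T$. Here $T$ is an extension of $S^\vee\otimes E$ by $E$, and both are positive for a suitable constant. For general $E$ in $Z$ we get $\varrho+h^0(E)\le\varrho+\chi$, that is, $H^1(E)=0$. Over the irreducible family of triples $(\Oc(1)^\ell,E)$ with $H^1(E)=0$, the spaces $H^0(E)^{a-\ell}$ form a vector bundle. Hence $Z$ is unique.

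In the remaining steps we assume the statement in degree $e$, assume $(\mathrm H_\delta)$ in degree $e-1$, and prove the statement in degree $e-1$.

\emph{Step 2: a projective model in degree $e$.} Let $m\ge0$ be the integer with $\chi+2\nu m<\kappa<\chi+2\nu(m+1)$. Then $m=O(g/\nu)$. Put $w_1=\kappa-\chi-2\nu m$ and $w_0=2\nu-w_1$; these are positive half-integers. For a bundle $N'$ on $\Pp^1$ put
\[
w(N')=w_0\,\chi(N'(m-1))+w_1\,\chi(N'(m))=\kappa\rk N'-\chi(N',E).
\]
Define $\widehat w(N')\ge w(N')$ by the first expression, with $h^0$ in place of $\chi$.

Consider the triples, not necessarily injective, such that $N\ge-m$ and $H^0(N(m))\to H^0(E\otimes A^m)$ is injective. They have $w(N)=a\kappa+4g-4-\varrho\le4g$. Let $\gamma<\eta/8$ be a small rational constant. Call such a triple \emph{semistable} if
\begin{equation}\label{eq:stab}
s(L)\ge\gamma\bigl(2\widehat w(N_1)-w(N)\bigr)\quad\text{for all line subbundles } L\subset E,
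\end{equation}
and \emph{stable} if these inequalities are strict. Semistability implies $s(E)\ge-4\gamma g$, and $s(E)>4\gamma g$ implies stability.

These triples have a projective moduli space $\M$, as we now explain. Put $V_k=H^0(N(m-1+k))$ for $k=0,1$. Since $N(m)$ is the cokernel of $V_0\otimes\Oc(-1)\to V_1\otimes\Oc$, a triple is the same as a bundle $E$ with subspaces $V_k\subset H^0(E\otimes A^{m-1+k})$ of the given dimensions such that $V_0\cdot H^0(A)\subset V_1$. Choose a line bundle $H$ of very large degree. For each $k$ choose $2w_k$ sections $\sigma_{kl}$ of $H\otimes A^{1-m-k}$, so that the vanishing orders of all these sections at a fixed point are very far apart. Put $V=\sum\sigma_{kl}V_k\subset H^0(E\otimes H)$.

Only bundles with $s(E)\ge-4g$ and subbundles with $s(L)\le4g$ matter for stability. For these, the vanishing orders of sections of $E\otimes A^m$ and $(E/L)\otimes A^m$ are bounded. So the sum is direct and $\dim\bigl(V\cap H^0(L\otimes H)\bigr)=2\widehat w(N_1)$. Thus \eqref{eq:stab} is the $\frac\gamma2$-semistability of $(E\otimes H,V)$. The pairs of this form make up a closed substack, and they determine $V_0$ and $V_1$. Hence $\M$ is closed in the moduli space of \S\ref{ss:tools}.

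\emph{Step 3: the boundary is small.} Put $\eta_1=\gamma\delta/4$. We divide the semistable triples into three classes. Their automorphism groups have dimension at most $4$, so the estimates below hold in $\M$ as well.

First suppose that $N_0=\ker(N\to f_*E)$ is non-zero. Then $H^0(N_0(m))=0$, so $\chi(N_0,E)>\kappa$. The choice of $N_0$ depends on $o(g)$ parameters. By Lemma \ref{lem:coarse}(a) for $N/N_0$, these triples have dimension at most $\varrho-\kappa+O(\gamma g)+o(g)$.

Next suppose that the triple is injective and that some $L$ has $s=s(L)<\eta_1g$. Then $|s|\le4\gamma g$, and \eqref{eq:stab} gives
\[
\delta g/4>2w(N_1)-w(N)=\varrho-4\varrho_1-2a_1s+(2a_1-a)\kappa .
\]
So $\varrho_1\ge\delta g/8$ when $\gamma$ is small. By Lemma \ref{lem:ext}(a),(b), these triples have dimension at most $\varrho-\delta g/8+O(\gamma g)+o(g)$. Every non-stable point of $\M$ is represented in one of these first two classes.

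The remaining triples are injective with $s(E)\ge\eta_1g$. They satisfy $(\mathrm H_{\delta/2})$, since every quotient bundle $N''$ of $N$ has $N''\ge-m$ and hence $\chi(N'',E)\le a\kappa$. So Proposition \ref{prop:good} applies to them.

Fix $\gamma$ small enough. We obtain a constant $\eta_2$ and an open set $\M^\circ\subset\M$ with two properties. The complement of $\M^\circ$ and the fibres of $\det\colon\M\to\Pic^e(C)$ have dimension at most $\varrho-\eta_2g$. The points of $\M^\circ$ are stable injective triples with $s(E)\ge\eta_1g$, outside the loci (1) and (2) of Proposition \ref{prop:good}.

Thus $\M^\circ$ is smooth of dimension $\varrho-a^2+1$, and $N$ is generically balanced on it. Its components are principal by Proposition \ref{prop:dich}. The general member of the principal component is stable, since $4\gamma<\eta$. So $\M^\circ$ is non-empty and irreducible.

\emph{Step 4: connectedness.} Fix $p\in C$. Let $D\subset\M^\circ$ be the locus where $\varphi$ is not surjective at $p$. Let $\mathcal U$ be the bundle on $\M^\circ$ with fibres
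\[
\textstyle H^0\bigl((\bigwedge^2N)(2m)\bigr)^\vee\otimes\det E_p .
\]
It descends from the stack because scalars act trivially, and its rank is $o(g)$. Since $(\bigwedge^2N)(2m)$ is globally generated, evaluation of $\bigwedge^2\varphi$ at $p$ is a section of $\mathcal U$ with zero locus $D$. Since $\bigwedge^2N\to f_*\det E$ is injective, $\mathcal U^\vee$ is a subbundle of the pullback of a Picard bundle under a translate of $\det$.

Let $\M'$ be a general complete intersection of dimension $\rk\mathcal U+a$ in the closure of $\M^\circ$, cut out by hypersurfaces of large degree. It is irreducible and, by Step 3, contained in $\M^\circ$. A general hypersurface of large degree contains no positive-dimensional component of a fibre of a given morphism. So, by Step 3 again, $\det$ is finite on $\M'$. Therefore $\mathcal U|_{\M'}$ is ample, and $D\cap\M'$ is non-empty and connected.

Let $\widetilde D$ parametrize the points of $\M^\circ$ together with a subsheaf $E_1\supset\im\varphi$ such that $E/E_1\cong\mathbb C_p$. The map $\widetilde D\to D$ is proper and surjective, and its fibres are points or lines. Up to scalar automorphisms, $\widetilde D$ is open in the $\Pp^1$-bundle of elementary transformations at $p$ over $\X(a,\ell,e-1)$. Since $H^1(S^\vee\otimes E_1)=0$, it is smooth of pure dimension $\dim\M^\circ-a+1$. So every connected component of $D$ has codimension at most $a$, and hence meets $\M'$. It follows that $D$ is connected. Then $\widetilde D$ is connected, and being smooth it is irreducible.

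Thus $\widetilde D$ dominates one component of $\X(a,\ell,e-1)$. Its general member has $N$ balanced and $s(E_1)\ge\eta_1g-1$, so it is principal by Proposition \ref{prop:dich}. Conversely, take any principal component in degree $e-1$. The elementary transformations of its general members have $s(E)\ge\eta g-1>4\gamma g$, so they are stable triples. They form a family of dimension at least $\dim\M^\circ-a$, which therefore meets $\M^\circ$. Hence this component is the one dominated by $\widetilde D$.
\end{proof}

We return to $\BB$. From now on $\ell=i-a$, $e=4g-4-d$ and $\chi=2g-2-d\le0$, so that
\[
\rho_a=\varrho-a^2+1,\qquad r(\tau)=\varrho_1-a_1^2+1,\qquad\varepsilon(\tau)=-c(\tau).
\]
Let $\BB_a\subset\BB$ be the locus of bundles with $h^0(E)=i$ and index $a$. It is homeomorphic to the open substack of $\X$ where $N\ge0$ and $h^0(E)=i$. Dimensions in $\BB_a$ exceed those in $\X$ by one. If $N\ge0$, every quotient bundle $N''$ has $\chi(N'',E)\le0$. So $(\mathrm H_\delta)$ holds on $\BB_a$ when $a\ge3$ and $\rho_a\ge\delta g$.

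Put $n=0$ if $a=i$, and $n=1$ otherwise. Suppose that the general member of a component $Z$ of $\X$ satisfies
\begin{equation}\label{eq:max}
N\ge0\quad\text{and}\quad H^0(E\otimes A^n)=H^0(N(n)).
\end{equation}
Then $h^0(E)=i$, and $Z$ gives a component of $\BB$. Indeed, nearby points of $\BB$ have index $a'\ge a$, and for $n=1$ semicontinuity of $h^0(E\otimes A)$ gives $i+a'\le i+a$.

\begin{proposition}\label{prop:principal}
Assume that $a\le2$ or $\rho_a\ge\delta g$. A principal component of $\X$ gives a component of $\BB$ of index $a$ if and only if \eqref{eq:star} holds. This component $\mathcal B_a$ has the properties listed in Theorem \ref{thm:main}(ii).
\end{proposition}

\begin{proof}
For $a\le2$, the first two conditions of \eqref{eq:star} are those of Lemma \ref{lem:small}. For $a\ge3$ the principal component exists by Proposition \ref{prop:irred}, and these two conditions hold, the second by stability. The last condition of \eqref{eq:star} says that $\chi+2\nu n\le h^0(N(n))$.

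Assume that it holds. We prove \eqref{eq:max} for the general member. For $a\le2$ this is Lemma \ref{lem:small}(c) if $n=1$. If $n=0$, the same argument with elementary transformations, applied to $E$ in place of $E\otimes A$, gives $h^0(E)=i$.

Let $a\ge3$. We first show that $N$ is saturated in $f_*E$. Otherwise the general triple extends to some $\overline N\supset N$ of colength one. For a fixed $\overline N$ this gives a family of dimension at least $\varrho-O(1)$, whereas $\varrho(\overline N,E)=\varrho-2\nu$. Lemma \ref{lem:coarse}(a) forces $2\nu\le o(g)$. Then $\overline N$ satisfies $(\mathrm H_{\delta/2})$, and Proposition \ref{prop:good} gives a contradiction.

Now suppose that \eqref{eq:max} fails. Adding a general section of $E\otimes A^n$ gives injective triples for the fixed bundle $N^+=N\oplus\Oc(-n)$. They form a family of dimension greater than $\varrho+h^0(N(n))$, whereas
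\[
\varrho(N^+,E)=\varrho+\chi+2\nu n\le\varrho+h^0(N(n)).
\]
Lemma \ref{lem:coarse}(a) forces $\chi+2\nu n\ge-o(g)$. Then $N^+$ satisfies $(\mathrm H_{\delta/2})$, and Proposition \ref{prop:good} again gives a contradiction. So we obtain a component $\mathcal B_a$ of dimension $\rho_a$.

For generic smoothness write $f_*E=N\oplus W$, so that $H^0(E^\vee\otimes\omega_C)=H^0(W^\vee(-2))$. The Petri map factors as
\[
H^0(N)\otimes H^0(W^\vee(-2))\to H^0(N\otimes W^\vee(-2))\to H^0(E\otimes E^\vee\otimes\omega_C).
\]
The first map is surjective, because either $N$ is trivial or $W^\vee(-2)\ge0$. The second is injective, because $H^1(S^\vee\otimes E)=0$. So the Petri map has rank $-\chi(N,W)=a^2-\chi(N,E)$, and the tangent space to $\BB$ has dimension $\rho_a$.

Finally suppose that $a<i$ and $\chi+2\nu>i+a$, and that the general member lies in $\BB_a$. Then $f_*E$ has a summand $\Oc(-1)$, and $N^+=N\oplus\Oc(-1)$ gives a point of $\X(a+1,\ell-1,e)$. We claim that it deforms to triples whose bundle on $\Pp^1$ is balanced. For $a=1$ this is Lemma \ref{lem:small}. For $a=2$, the kernel of $f^*N^+\to E$ embeds in $A^{-1}$, and $H^1(E\otimes A)=0$ by Lemma \ref{lem:small}(c), so the obstruction space vanishes. For $a\ge3$ the triple satisfies $(\mathrm H_\delta)$ and $s(E)\ge\eta g$, so Proposition \ref{prop:dich} applies. As $\ell-1\ge0$, the deformed bundles lie in $\BB_{a+1}$. Hence we get no component of index $a$.
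\end{proof}

\subsection{The components formed by extensions}

Let $\tau$ be an extension datum. By the definition of $\varrho_1$,
\begin{equation}\label{eq:l1}
\nu\ell_1=g-1-\varrho_1+a_1(\chi-s)/2 .
\end{equation}
The condition $\varepsilon(\tau)\ge0$ gives $\ell_1\le i-a_1$ and $r(\tau)+s\le O(1)-a\ell_1$. Substituting \eqref{eq:l1}, we obtain for large $\nu$
\begin{equation}\label{eq:bounded}
r(\tau),\ s,\ \ell_1=O(g/\nu),\qquad \nu\ell_1/a_1=g/a_1+\chi/2+o(g).
\end{equation}

\begin{proposition}\label{prop:extension}
If $\rho_a\ge\delta g$ and $i^2\nu\le g$, then Theorem \ref{thm:main}(iii) holds.
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} By \eqref{eq:sum} and \eqref{eq:bounded}, $\varrho_2=\varrho/2+o(g)$. By Lemma \ref{lem:rankone}, $\G_2$ is non-empty and irreducible. Also $\G_1$ is non-empty; it is irreducible if $r(\tau)>0$ and finite if $r(\tau)=0$. Let $(x,y)$ be general in a component of $\G_1\times\G_2$. Then $N_1$ and $N_2$ are balanced, and saturated in $f_*L$ and $f_*M$.

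We claim that $\mu(N_1)\le\mu(N_2)$. Since $c\le0$,
\[
a_1^2\le\chi(N_1,N_2)=a_1a_2\bigl(1+\mu(N_2)-\mu(N_1)\bigr).
\]
If the claim fails, then $a_1<a_2$ and $\mu(N_1)-\mu(N_2)<1$. But $\varrho_2\ge0$ gives $\nu\mu(N_2)\le g/a_2+\chi/2+o(g)$. With \eqref{eq:bounded} this yields $\nu\ge g/(a_1a_2)-o(g)$, contrary to $i^2\nu\le g$.

In particular $N_2\ge0$. Since $\chi(M)\le s/2$, condition \eqref{eq:posy} holds, so $j=0$ by Lemma \ref{lem:ext}(c). Thus exactly one component $\E_0$ of $\E(\tau)$ dominates the chosen component of $\G_1\times\G_2$, and it has dimension $\varrho-a^2-c$. For its general member, $N$ is saturated in $f_*E$ and is a general extension of $N_2$ by $N_1$. Since $\Ext^1(N_1,N_2)=0$, the bundle $N$ is balanced.

\emph{Step 2: stability.} The classes of the bundles $E$ over $(x,y)$ fill a subspace of $\Ext^1(M,L)$ containing the kernel of the map to $\Ext^1(f^*N_2,L)$. By Proposition \ref{prop:weak}, $h^0(f^*N_2^\vee\otimes L)=o(g)$. So this kernel has dimension at least
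\[
g-1+s+\chi(N_2,L)-o(g)=\varrho_2-o(g)\ge\delta g/3 .
\]
Suppose that $L'\subset E$ is a line subsheaf, not contained in $L$, with $s(L')\le\delta g/4$. Then $L'=M(-D)$ with $2\deg D\le s+\delta g/4$, and the class of $E$ vanishes in $\Ext^1(M(-D),L)$. As in \cite{LN}, such classes form a set of dimension at most $s+\delta g/4$. Hence, for the general member of $\E_0$,
\begin{equation}\label{eq:unique}
\text{every line subsheaf } L'\subset E\text{ with } s(L')\le\delta g/4\text{ is contained in } L .
\end{equation}
So $E$ is stable, and $L$ is its unique maximal line subbundle. The closure $Z$ of the image of $\E_0$ in $\X$ therefore has dimension $\varrho-a^2-c\ge\varrho-a^2$. Its general member determines $\tau$ and $x$. Thus the loci $Z$ are pairwise distinct, and none is principal.

\emph{Step 3: $Z$ is a component of $\X$.} Otherwise it lies in a component $Z'$ of larger dimension. By Proposition \ref{prop:dich}, $Z'$ comes from an extension datum $\tau'=(a_1',\ell_1',s')$ with $c(\tau')<c(\tau)$. By properness of Quot schemes, the general member of $Z$ has subsheaves $N_1'\subset N$ and $L'\subset E$ with invariants $\tau'$ and $N_1'\subset f_*L'$. By \eqref{eq:unique}, $L'\subset L$. Hence $s'\ge s$ and $N_1'\subset N_1$.

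Suppose $a_1'<a_1$. Since $\mu(N_1')<\mu(N_1)+1$, the estimate \eqref{eq:bounded} gives $\nu\ge g/(a_1a_1')-o(g)$, contrary to $i^2\nu\le g$. So $a_1'=a_1$ and $\ell_1'\le\ell_1$. But then
\[
c(\tau')-c(\tau)=(a_1/2-1)(s'-s)+(\nu-a)(\ell_1-\ell_1')\ge0,
\]
a contradiction.

\emph{Step 4: $Z$ gives a component of $\BB$.} Since $\ell_1+a_1\le i$ and $i\nu\le g/3$, equation \eqref{eq:l1} gives $\chi+2\nu\le-g/i$. Suppose that the general $E\otimes A$ has a section outside $H^0(N(1))$. As $N$ is saturated, we get injective triples for the fixed bundle $N\oplus\Oc(-1)$, in a family of dimension at least $\varrho$. Lemma \ref{lem:coarse}(a) bounds this dimension by $\varrho+\chi+2\nu+o(g)$, a contradiction. So \eqref{eq:max} holds, and $Z$ gives a component of $\BB$ of dimension $\rho_a+\varepsilon(\tau)$.
\end{proof}

\subsection{No other components}\label{ss:noother}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (i) and (iv)]
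A component of $\BB$ of index $a$ is the closure of a component of $\BB_a$, so it comes from a component $Z$ of $\X$. By Lemma \ref{lem:coarse}(a), its dimension is at most $\rho_a+o(g)$. This proves (i).

If $a\le2$, then $Z$ is principal by Lemma \ref{lem:small}. If $a\ge3$ and $\rho_a\ge\delta g$, then Proposition \ref{prop:dich} applies to $Z$. In the principal case, Propositions \ref{prop:irred} and \ref{prop:principal} show that \eqref{eq:star} holds and that the component is $\mathcal B_a$. In case (E) we have $\varepsilon(\tau)\ge0$, and $r(\tau)\ge0$ because $\G_1$ is non-empty. So $\tau$ is an extension datum. Since $j=0$ generically, the component of $\E(\tau)$ dominating $Z$ dominates a component of $\G_1\times\G_2$. If $i^2\nu\le g$, it is therefore one of those constructed in Proposition \ref{prop:extension}.

If $i^2\nu>g$, then \eqref{eq:bounded} bounds $\ell_1$, $s$ and $r(\tau)$ in terms of $i$. Together with $a_1$, these integers determine $d$. So the number of degrees carrying an extension datum is bounded in terms of $i$. This proves (iv).
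\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} E. Arbarello, M. Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. \textbf{56} (1981), 1--38.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem{Ball} E. Ballico, \emph{A remark on linear series on general $k$-gonal curves}, Boll. Un. Mat. Ital. A (7) \textbf{3} (1989), 195--197.

\bibitem{CFK} Y. Choi, F. Flamini, S. Kim, \emph{Complete classification of irreducible components of the Brill--Noether locus of rank-$2$ vector bundles of degree $d$ and speciality $2$ on a general $\nu$-gonal curve}, arXiv:2503.04132.

\bibitem{CFK3} Y. Choi, F. Flamini, S. Kim, \emph{Universal extension spaces and modular maps: unveiling irreducible components of Brill--Noether loci of stable bundles on a general $\nu$-gonal curve}, arXiv:2602.19321.

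\bibitem{CJ} K. Cook-Powell, D. Jensen, \emph{Components of Brill--Noether loci for curves with fixed gonality}, Michigan Math. J. \textbf{71} (2022), 19--45.

\bibitem{Fo} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002), 612--625.

\bibitem{FL} W. Fulton, R. Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. \textbf{146} (1981), 271--283.

\bibitem{HM} J. Harris, D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--88.

\bibitem{JR} D. Jensen, D. Ranganathan, \emph{Brill--Noether theory for curves of a fixed gonality}, Forum Math. Pi \textbf{9} (2021), e1.

\bibitem{KeN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

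\bibitem{KN} A. King, P. Newstead, \emph{Moduli of Brill--Noether pairs on algebraic curves}, Internat. J. Math. \textbf{6} (1995), 733--748.

\bibitem{LN} H. Lange, M. S. Narasimhan, \emph{Maximal subbundles of rank two vector bundles on curves}, Math. Ann. \textbf{266} (1983), 55--72.

\bibitem{LLV} E. Larson, H. Larson, I. Vogt, \emph{Global Brill--Noether theory over the Hurwitz space}, Geom. Topol. \textbf{29} (2025); arXiv:2008.10765.

\bibitem{Lar} H. Larson, \emph{A refined Brill--Noether theory over Hurwitz spaces}, Invent. Math. \textbf{224} (2021), 767--790.

\bibitem{L} G. Laumon, \emph{Fibr\'es vectoriels sp\'eciaux}, Bull. Soc. Math. France \textbf{119} (1991), 97--119.

\bibitem{LRT} B. Lehmann, E. Riedl, S. Tanimoto, \emph{Non-free sections of Fano fibrations}, arXiv:2301.01695.

\bibitem{P} N. Pflueger, \emph{Brill--Noether varieties of $k$-gonal curves}, Adv. Math. \textbf{312} (2017), 46--63.

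\bibitem{T1} M. Teixidor i Bigas, \emph{Brill--Noether theory for vector bundles of rank $2$}, T\^ohoku Math. J. \textbf{43} (1991), 123--126.

\bibitem{T2} M. Teixidor i Bigas, \emph{Brill--Noether theory for stable vector bundles}, Duke Math. J. \textbf{62} (1991), 385--400.

\end{thebibliography}

\end{document}
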